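\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4-1}

\begin{document}

\title{Fractional photon-assisted tunneling in a strongly shaken double well: complete transfer for arbitrary particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fractional photon-assisted tunneling is studied analytically for $N$ interacting bosons in a double well whose tilt is modulated by a single sinusoid. Large transfer at such resonances has so far been obtained for a few particles; for a bound cluster the process is of $N$th order in the tunneling. We show that strong shaking moves all $N$ particles to the other well in two shaking periods, with a probability arbitrarily close to one, for every $N\ge2$. For even $N$ this probability tends to $\cos^2(\pi N\alpha)$, where $\alpha$ is the tilt in units of the photon energy, so that every $m/N$-photon resonance is complete. For odd $N$ the complete resonances are displaced by a quarter of their spacing. The results follow from an exactly solvable effective model with rigorous error bounds. In units of the single-particle tunneling time, a transfer time of order $N^{3/2}\ln N$ is sufficient. In the same regime, the $1/2$- and the $1/4$-photon resonance transfer precisely those particle numbers which are divisible by two and by four, respectively.
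\end{abstract}
\maketitle

\section{\label{sec:intro}Introduction}

Optical superlattices provide isolated double wells containing a small, known number of atoms~\cite{Cheinet}. If such a double well is tilted and shaken at frequency $\omega$, a single atom tunnels resonantly when the tilt is a multiple of the ``photon'' energy $\hbar\omega$. Interacting atoms can share photons, and $N$ of them can cross together when the tilt equals $m\hbar\omega/N$ with integer $m$. These fractional resonances were described in Refs.~\cite{Eckardt,Teichmann}, and the $1/2$-photon resonance of atom pairs has been observed~\cite{Chen}.

Esmann, Teichmann and Weiss~\cite{ETW} showed that the effect need not be small. Combining numerics with a rotating-wave model, they obtained nearly complete transfer at the $1/2$-photon resonance for $N=2$ and a large transfer at the $1/3$-photon resonance for $N=3$. Reference~\cite{EPW} extended this to $N=4$ and pointed out that the time scales become long for more particles. Most recently, Ahmadi, Du and Barzanjeh~\cite{Ahmadi} used the $1/2$-photon resonance in a three-site ring to sort up to three bosons with probabilities above $0.95$. They note that the resonances narrow as $N$ grows, because a cluster hops only in $N$th order of the tunneling amplitude.

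The same obstacle limits the creation of NOON states, i.e., superpositions of all particles being in either well, by collective tunneling. Periodic modulation shortens the required time considerably~\cite{Watanabe,Vanhaele,DengisVortex}. In the chaos-assisted scheme of Ref.~\cite{Vanhaele}, evaluated for five to seven atoms, the exponential growth with $N$ is softened but persists. A faster counterdiabatic protocol relies on a third mode~\cite{DengisCD}.

Here we prove that the Hamiltonian of Ref.~\cite{ETW}, with no further control, has fractional resonances with asymptotically complete transfer for every $N\ge2$. The transfer takes two shaking periods, and the tunneling rate and shaking amplitude it requires grow only polynomially with $N$. To achieve this we leave the high-frequency regime and shake slowly and strongly. The particles then do not cross as a bound cluster, although they are all found in a common well after each period.

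The ingredients are known separately. Strong shaking acts on one particle as a sequence of Landau-Zener beam splitters~\cite{Kayanuma,SAN}. A quadratic interaction turns a coherent state into a superposition of two such states~\cite{Yurke,Agarwal,Molmer}, and NOON states show $N$-fold fringes~\cite{Bollinger,Leibfried}. Kicked double wells realize the kicked top~\cite{Strzys}, which at special twist strengths has exact recurrences and passes through NOON-type states~\cite{Anand,Zou}. What we add is that one sinusoid, at constant tunneling and interaction, produces the entire interferometric sequence, that its fringes are the fractional photon resonances, and that the error is under rigorous control for all $N$.

Section~\ref{sec:model} defines the model. Section~\ref{sec:eff} introduces and solves an effective model, and Sec.~\ref{sec:results} draws the consequences for the exact dynamics. The estimates are proved in the appendices. No numerical results are used.

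\section{\label{sec:model}Model system}

As in Ref.~\cite{ETW}, we use the two-mode Hamiltonian~\cite{Milburn}
\begin{equation}
\label{eq:H}
\frac{\hat H}{\hbar}=-\frac{\Omega}{2}\big(\hat c_1^\dag\hat c_2+\hat c_2^\dag\hat c_1\big)
+\kappa\sum_{i=1,2}\hat n_i(\hat n_i-1)+(\mu_0+\mu_1\sin\omega t)(\hat n_2-\hat n_1),
\end{equation}
with $\hat n_i=\hat c_i^\dag\hat c_i$ and $\Omega,\mu_1,\omega>0$. The Fock state with $\nu$ of the $N$ particles in well~2 is written $|\nu\rangle$. The operators
\[
J_x=\tfrac12(\hat c_2^\dag\hat c_1+\hat c_1^\dag\hat c_2),\qquad
J_y=\tfrac1{2i}(\hat c_2^\dag\hat c_1-\hat c_1^\dag\hat c_2),\qquad
J_z=\tfrac12(\hat n_2-\hat n_1)
\]
form a spin $j=N/2$, whose rotations we denote by $R_a(\phi)=e^{-i\phi J_a}$. In terms of the time $\tau=\omega t-\pi/2$, and up to a constant, $\hat H/\hbar\omega=h_0(\tau)+V$ with
\begin{equation}
\label{eq:h}
h_0(\tau)=-gJ_x+A\cos\tau\,J_z,\qquad V=2kJ_z^2+\alpha J_z,
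\end{equation}
\begin{equation}
g=\Omega/\omega,\qquad A=2\mu_1/\omega,\qquad k=\kappa/\omega,\qquad \alpha=2\mu_0/\omega .
\end{equation}
The $m/N$-photon resonance corresponds to $\alpha=m/N$.

We start in $|0\rangle$ at $\tau=0$, the turning point of the shaking at which well~1 is lowest. This is a quarter period later than in Ref.~\cite{ETW}. Let $F$ be the propagator from $\tau=0$ to $2\pi$. The probability that all particles have been transferred after $n$ periods is
\begin{equation}
P_n=|\langle N|F^n|0\rangle|^2 .
\end{equation}
It is a lower bound for the transferred fraction $\langle\hat n_2\rangle/N$.

The part $h_0$ generates rotations. By symmetry (appendix~\ref{app:single}), its propagators over the first and the second half period are
\begin{equation}
\label{eq:u}
u=R_z(-\psi)R_y(-\beta)R_z(\psi),\qquad u^{\rm T}=R_z(\psi)R_y(\beta)R_z(-\psi).
\end{equation}
The angles $\beta\in[0,2\pi]$ and $\psi$ depend only on $g$ and $A$ and can be calibrated with a single particle. For large $A$, uniformly for $\gamma=g^2/4A$ in compact subsets of $(0,\infty)$,
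\begin{equation}
\label{eq:asym}
\cos\frac\beta2=e^{-\pi\gamma}+O(A^{-1/4}),\qquad
\psi=A+\gamma\ln(4A)+\frac\pi4-\arg\Gamma(1+i\gamma)+O(A^{-1/4}).
\end{equation}

We will need a balanced beam splitter, $\beta=\pi/2$, with a prescribed value of $\psi$ modulo $2\pi$. Appendix~\ref{app:single} shows that both conditions hold \emph{exactly} on a sequence of points $(g,A)$, along which $A\to\infty$ in bounded steps and $\gamma\to\gamma_0=\ln2/2\pi$. We call these the working points. They satisfy $\Omega^2\simeq(4\ln2/\pi)\,\mu_1\omega$, and hence $\omega\ll\Omega\ll\mu_1$.

\section{\label{sec:eff}Effective model}

For $A\gg g$, tunneling is confined to short intervals around $\tau=\pi/2$ and $3\pi/2$. Between them, $V$ only imprints phases on the Fock states. This suggests replacing $F$ by
\begin{equation}
\label{eq:F0}
F_0=D\,u^{\rm T}D^2\,u\,D,\qquad D=e^{-i\pi V/2}.
\end{equation}
Appendix~\ref{app:error} proves that, for all $N$ and all parameters,
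\begin{equation}
\label{eq:norm}
\|F-F_0\|\le4\big(|k|N^2+|\alpha|N\big)\,\mathcal I ,
\end{equation}
where
\begin{equation}
\label{eq:I}
\mathcal I=\int_0^{\pi/2}\frac{g\,d\theta}{\sqrt{g^2+A^2\sin^2\theta}}\le\frac\pi2\,\rho\,\operatorname{arsinh}\frac1\rho,\qquad\rho=\frac gA .
\end{equation}
The inequality in Eq.~(\ref{eq:I}) follows from $\sin\theta\ge2\theta/\pi$. Since $\rho=4\gamma/g$, we have $\mathcal I=O(g^{-1}\ln g)$ along the working points.

We now set $\beta=\pi/2$ and $\kappa=\omega/4$. The latter is also the interaction singled out for two particles in Ref.~\cite{ETW}. Define
\begin{equation}
W_a=e^{-i\pi J_a^2/2},\qquad\varphi=\pi\alpha-2\psi,\qquad E=R_z(\psi)D .
\end{equation}
Then $D^2=R_z(\pi\alpha)W_z$. Using $R_y(\pi/2)J_zR_y(-\pi/2)=J_x$, we find $F_0=E\,R_x(\varphi)W_x\,E$, that is,
\begin{equation}
\label{eq:G}
F_0=E^{-1}GE,\qquad G=R_z(2\pi\alpha-\varphi)\,W_z\,R_x(\varphi)\,W_x .
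\end{equation}
As $E$ is diagonal, $F_0^n$ and $G^n$ have the same transition probabilities between Fock states.

This model is exactly solvable if
\begin{equation}
\label{eq:tune}
\varphi=\pi N/2+\pi r,\qquad r\in\mathbb Z .
\end{equation}
To see this, let $\hat n_{\rm s}=J_x+j$ count the particles in the symmetric mode. Up to a phase,
\[
R_x(\varphi)W_x=\exp\big(-i\pi\hat n_{\rm s}^2/2-i\pi r\hat n_{\rm s}\big),
\]
which equals $1$ for even $n_{\rm s}$ and $-i(-1)^r$ for odd $n_{\rm s}$. The exchange of the two wells, $\Sigma|\nu\rangle=|N-\nu\rangle$, is $\Sigma=(-1)^{N-\hat n_{\rm s}}$. Therefore, again up to a phase,
\begin{equation}
\label{eq:cat}
R_x(\varphi)W_x=(1\pm i\Sigma)/\sqrt2 .
\end{equation}

Thus $G$ couples $|\nu\rangle$ only to $|N-\nu\rangle$. On this pair $W_z$ is a common phase. For $q=N-2\nu>0$ the corresponding block of $G$ is, up to a phase,
\begin{equation}
\label{eq:B}
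B_q=\frac1{\sqrt2}\begin{pmatrix}e^{i\Theta_q}&\pm ie^{i\Theta_q}\\ \pm ie^{-i\Theta_q}&e^{-i\Theta_q}\end{pmatrix},\qquad\Theta_q=q\Big(\pi\alpha-\frac\varphi2\Big).
\end{equation}
Its eigenvalues are $e^{\pm i\lambda_q}$ with $\cos\lambda_q=2^{-1/2}\cos\Theta_q$. The Cayley-Hamilton theorem gives $B_q^n\sin\lambda_q=B_q\sin n\lambda_q-\sin(n-1)\lambda_q$, and so
\begin{equation}
\label{eq:Pq}
|\langle N-\nu|F_0^n|\nu\rangle|^2=\frac{\sin^2n\lambda_q}{1+\sin^2\Theta_q}.
\end{equation}
The two quasi-energies of a block come closest, modulo $\hbar\omega$, at the resonances $\Theta_q\in\pi\mathbb Z$. The width of this avoided crossing is $\hbar\omega/4$, however many particles take part.

For the initial state $|0\rangle$, the error grows more slowly with $N$ than Eq.~(\ref{eq:norm}) suggests. If $N\ge2$, $|\alpha|\le1$ and Eq.~(\ref{eq:tune}) holds, appendix~\ref{app:error} shows that
\begin{equation}
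\label{eq:state}
\min_{\chi\in\mathbb R}\big\|F^n|0\rangle-e^{i\chi}F_0^n|0\rangle\big\|\le11\,n\,N^{3/2}\,\mathcal I .
\end{equation}

\section{\label{sec:results}Results}

We can now state the main result for the exact dynamics of Eq.~(\ref{eq:H}).

\medskip
\noindent\textbf{Theorem.} \emph{Let $N\ge2$, $\kappa=\omega/4$ and $\beta=\pi/2$, and let $\varphi$ obey Eq.~(\ref{eq:tune}). Put $\Theta=N(\pi\alpha-\varphi/2)$, $\cos\lambda=2^{-1/2}\cos\Theta$ and $\varepsilon=(N^2+4|\alpha|N)\,\mathcal I$. If $|\alpha|\le1$, one may instead take $\varepsilon=11N^{3/2}\,\mathcal I$. Then, for all $n\ge1$,}
\begin{equation}
\label{eq:main}
\Big|P_n-\frac{\sin^2n\lambda}{1+\sin^2\Theta}\Big|\le n\varepsilon .
\end{equation}
\emph{In particular $|P_2-\cos^2\Theta|\le2\varepsilon$, and at the resonances $\Theta\in\pi\mathbb Z$,}
\begin{equation}
\label{eq:complete}
P_2\ge1-4\varepsilon^2 .
\end{equation}
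\emph{For every $N$, $\alpha$ and $r$, the hypotheses hold on a sequence of working points along which $\varepsilon\to0$.}

\medskip
\noindent\emph{Proof.} By Eq.~(\ref{eq:norm}) or Eq.~(\ref{eq:state}), $F^n|0\rangle$ lies within $n\varepsilon$ of $F_0^n|0\rangle$, up to a phase. Probabilities computed from two unit vectors differ by at most the distance between the vectors. Equation~(\ref{eq:Pq}) with $q=N$ therefore gives Eq.~(\ref{eq:main}). For $n=2$ the right-hand side of Eq.~(\ref{eq:Pq}) is $2\cos^2\lambda=\cos^2\Theta$. At resonance $F_0^2|0\rangle$ is proportional to $|N\rangle$, so the component of $F^2|0\rangle$ orthogonal to $|N\rangle$ has norm at most $2\varepsilon$. Finally, the working points with $\psi\equiv(\pi\alpha-\varphi)/2$ realize any given $\varphi$, and $\mathcal I\to0$ along them. \hfill$\square$

\medskip
For even $N$ we may choose $\varphi=0$. Then
\begin{equation}
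\label{eq:even}
P_2\to\cos^2(\pi N\alpha),
\end{equation}
and \emph{every $m/N$-photon resonance leads to complete transfer}. Each rational tilt is such a resonance for infinitely many $N$. After one period the system is within $\varepsilon$ of a NOON state. The transfer is entirely due to the interaction. For $\kappa=0$ and the same shaking, the factors $W_a$ are absent from Eq.~(\ref{eq:G}), and $G=R_z(2\pi\alpha)$ leaves every particle in its well. This is coherent destruction of tunneling~\cite{Grossmann}.

For odd $N$, the choices $\varphi=\pi/2$ and $3\pi/2$ give complete transfer at
\begin{equation}
\label{eq:odd}
\alpha=\frac{m\pm1/4}{N},\qquad m\in\mathbb Z .
\end{equation}
The resonances again have spacing $1/N$, but are displaced by a quarter of it. At the undisplaced tilt $\alpha=m/N$ we obtain a weaker statement. A small detuning from Eq.~(\ref{eq:tune}) yields (appendix~\ref{app:odd})
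\begin{equation}
\label{eq:oddexact}
P_2\ge1-\Big[\frac{\pi}{2\sqrt N}+2(N^2+4|\alpha|N)\,\mathcal I\Big]^2 ,
\end{equation}
so the loss is at most $\pi^2/4N$ in the limit of strong shaking. For $N=3$ and $\alpha=1/3$, the same detuning gives $P_2\to243/256\approx0.95$.

Since $\beta$ and $\varphi$ do not depend on $N$, one drive can act on double wells with different fillings. For $\varphi=0$, Eq.~(\ref{eq:main}) covers all even $N$, and appendix~\ref{app:odd} covers all odd $N$. Together they give two number filters:
\begin{itemize}
\item At $\alpha=1/4$, after $n=2$ periods, all particles are in well~2 if $N$ is divisible by four. For every other $N$, all particles are in well~1.
\item At $\alpha=1/2$, after $n=6$ periods, all particles are in well~2 if $N$ is even, and in well~1 if $N$ is odd.
\end{itemize}
By Eq.~(\ref{eq:norm}), each statement fails with probability at most $[n(N^2+4|\alpha|N)\mathcal I]^2$. Number selectivity of these resonances was found for small $N$ in Refs.~\cite{EPW,Ahmadi}. Here it extends to all $N$ and is asymptotically perfect.

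The transfer time is $t^*=4\pi/\omega=\pi/\kappa$, or $\Omega t^*=4\pi g$. Let $|\alpha|\le1$, and suppose that a failure probability $\eta<1/2$ is tolerated in Eq.~(\ref{eq:complete}). It suffices that $22N^{3/2}\mathcal I\le\sqrt\eta$. Because $\mathcal I=O(g^{-1}\ln g)$ and the working points are spaced by bounded steps, this is achieved with
\begin{equation}
\label{eq:time}
\Omega t^*=O\Big(\frac{N^{3/2}}{\sqrt\eta}\ln\frac N\eta\Big),\qquad
\frac{\mu_1}{\Omega}=\frac{g}{8\gamma}=O\Big(\frac{N^{3/2}}{\sqrt\eta}\ln\frac N\eta\Big).
\end{equation}
The constants are independent of $N$, $\alpha$ and $\eta$. This replaces the exponential cost of $N$th-order tunneling by a polynomial one.

The required precision is polynomial as well. Varying the factors of Eq.~(\ref{eq:F0}) one at a time shows that errors in the parameters change $F_0$, up to a global phase, by at most
\begin{equation}
N|\delta\beta|+2N|\delta\psi|+\pi N|\delta\alpha|+\tfrac\pi2N^2|\delta k|
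\end{equation}
in norm. Note that $\psi$ changes at nearly the same rate as $A$, so the amplitude has to be stable on an absolute scale.

\section{\label{sec:conclusion}Conclusion}

Large fractional photon-assisted tunneling is not confined to a few particles. In a strongly shaken double well with $\kappa=\omega/4$, any number $N\ge2$ of bosons can be transferred in two periods, with an explicit bound on the error. The resonances lie at $m/N$ photons for even $N$ and at $(m\pm1/4)/N$ photons for odd $N$. Their limiting line shape is known in closed form, and the transfer time is polynomial in $N$.

These results concern the two-mode model in the regime $\omega\ll\Omega\ll\mu_1$, which differs from the high-frequency regime of Ref.~\cite{ETW}. In an experiment, the modulation $2\hbar\mu_1$ must remain small compared with the distance to higher bands. Our bounds are sufficient conditions, and their constants have not been optimized. We leave open how small $\Omega/\omega$ can be in practice, and whether complete transfer in polynomial time is possible for odd $N$ at exactly $\alpha=m/N$.

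\appendix

\section{\label{app:single}Single-particle passage}

In the Fock basis $h_0$ is real and symmetric, so transposing a propagator reverses its time ordering. The identity $h_0(2\pi-\tau)=h_0(\tau)$ then shows that the second half period is described by $u^{\rm T}$. For $N=1$, the identity $h_0(\pi-\tau)=\sigma_xh_0(\tau)\sigma_x$ gives $u^{\rm T}=\sigma_xu\sigma_x$. The diagonal elements of $u\in SU(2)$ are thus equal, and hence real. In the basis (well~2, well~1),
\begin{equation}
\label{eq:umatrix}
u=\begin{pmatrix}\cos(\beta/2)&e^{i\psi}\sin(\beta/2)\\-e^{-i\psi}\sin(\beta/2)&\cos(\beta/2)\end{pmatrix}.
\end{equation}
This is Eq.~(\ref{eq:u}) for $N=1$. For other $N$, the propagators are the spin-$j$ representations of the same group elements.

Equation~(\ref{eq:asym}) is the familiar adiabatic-impulse result~\cite{Kayanuma,SAN}; we derive it with an error term. Put $\theta=\tau-\pi/2$ and $\xi=2\sqrt A\sin(\theta/2)$, so that $|\xi|\le\xi_{\rm m}=\sqrt{2A}$. With $\xi$ as the time, the single-particle Hamiltonian is
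\begin{equation}
-\sqrt\gamma\,w\,\sigma_x-\tfrac12\xi\sigma_z,\qquad w=(1-\xi^2/4A)^{-1/2}\in[1,\sqrt2].
\end{equation}
For $w\equiv1$ this is the Landau-Zener problem. Let $L$ be its propagator from $-\xi_1$ to $\xi_1$, and let $\phi_1=\xi_1^2/4+\gamma\ln\xi_1$. Its exact solution~\cite{Zener,SAN} states that
\begin{equation}
\label{eq:LZ}
\lim_{\xi_1\to\infty}e^{-i\phi_1\sigma_z}Le^{i\phi_1\sigma_z}=S=\begin{pmatrix}e^{-\pi\gamma}&b\\-b^*&e^{-\pi\gamma}\end{pmatrix},\qquad
b=\sqrt{1-e^{-2\pi\gamma}}\;e^{i\pi/4-i\arg\Gamma(1+i\gamma)} .
\end{equation}

For $\xi\ge\xi_1\ge1$, the field axis makes an angle $\zeta$ with the $z$ axis, where $\tan\zeta=2\sqrt\gamma\,w/\xi=g/(A\sin\theta)$. This angle decreases monotonically from $\zeta(\xi_1)=O(1/\xi_1)$. In the frame that follows the field, the non-adiabatic term has norm $|d\zeta/d\xi|/2$. Omitting this term and the frame rotations at both ends costs $O(1/\xi_1)$. Moreover, $\sqrt{\xi^2/4+\gamma w^2}=\xi/2+\gamma w^2/\xi+O(\xi^{-3})$. The propagator from $\xi_1$ to $\xi_{\rm m}$ is therefore $e^{i\phi_2\sigma_z}+O(1/\xi_1)$, with
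\begin{equation}
\phi_2=\int_{\xi_1}^{\xi_{\rm m}}\Big(\frac\xi2+\frac{\gamma w^2}{\xi}\Big)d\xi=\frac A2+\frac\gamma2\ln(4A)-\phi_1+O(\xi_1^2/A).
\end{equation}
From $-\xi_{\rm m}$ to $-\xi_1$ one finds $e^{-i\phi_2\sigma_z}$ with the same accuracy. The same estimate for $w\equiv1$ shows that the limit~(\ref{eq:LZ}) is approached with an error $O(1/\xi_1)$. On $|\xi|\le\xi_1$, replacing $w$ by $1$ costs $O(\xi_1^3/A)$. Choosing $\xi_1=A^{1/4}$, we obtain
\[
u=e^{i\phi\sigma_z}Se^{-i\phi\sigma_z}+O(A^{-1/4}),\qquad2\phi=A+\gamma\ln(4A).
\]
Comparison with Eq.~(\ref{eq:umatrix}) gives Eq.~(\ref{eq:asym}).

To construct the working points, let $y=A+\gamma\ln(4A)+\pi/4-\arg\Gamma(1+i\gamma)$. It increases with $A$, so $(\gamma,y)$ can be used as coordinates. For a target phase $\psi_*\in[0,2\pi)$ and a large integer $\ell$, consider the square
\[
|\gamma-\gamma_0|\le C\ell^{-1/4},\qquad|y-\psi_*-2\pi\ell|\le C\ell^{-1/4},
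\]
and on it the continuous branch of $\psi$ that is close to $y$. If the constant $C$ is large enough, Eq.~(\ref{eq:asym}) implies that $\cos(\beta/2)-2^{-1/2}$ has opposite signs on the two edges of constant $\gamma$. Likewise, $\psi-\psi_*-2\pi\ell$ has opposite signs on the two edges of constant $y$. By the Poincar\'e-Miranda theorem~\cite{Kulpa}, two continuous functions with this property have a common zero in the square. This holds for all $\ell$ above a threshold that does not depend on $\psi_*$.

\section{\label{app:error}Error of the effective model}

Let $U$ and $R$ be the propagators of $h_0+V$ and $h_0$. For a unit vector $\mathbf a$ we write $J_{\mathbf a}=\mathbf a\cdot\mathbf J$. Fix a turning point $\tau_0\in\{0,\pi,2\pi\}$, and let $|\sigma|\le\pi/2$. Put $R_\sigma=R(\tau_0+\sigma,\tau_0)$ and define the unit vector $\mathbf v(\sigma)$ by $R_\sigma^\dag J_zR_\sigma=J_{\mathbf v}$. In the interaction picture of $h_0$, the Hamiltonian is $V_\sigma=2kJ_{\mathbf v}^2+\alpha J_{\mathbf v}$. For any vector $\Phi$ and any real function $c$, Duhamel's formula gives
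\begin{equation}
\label{eq:duhamel}
\big\|U(\tau_0+\sigma,\tau_0)\Phi-e^{-i\int_0^\sigma c}\,R_\sigma e^{-iV\sigma}\Phi\big\|
\le\Big|\int_0^\sigma\big\|\big(V_{\sigma'}-V-c(\sigma')\big)e^{-iV\sigma'}\Phi\big\|\,d\sigma'\Big| .
\end{equation}
We apply this with $\sigma=\pm\pi/2$ to the four quarter periods, two of which are traversed backwards. Their propagators are thereby compared with $R(\frac\pi2,0)D$, $DR(\pi,\frac\pi2)$, $R(\frac{3\pi}2,\pi)D$ and $DR(2\pi,\frac{3\pi}2)$, whose ordered product is $F_0$. All factors are unitary, so the four errors add.

We first bound $d=|\mathbf v-\mathbf e_z|$. Let $O_\sigma$ be the spatial rotation belonging to $R_\sigma$. Then $\mathbf v=O_\sigma^{-1}\mathbf e_z$, and $d=|O_\sigma\mathbf e_z-\mathbf e_z|$. The vector $O_\sigma\mathbf e_z$ precesses about the field axis of $h_0$. Orient this axis upwards, so that it makes an angle $\zeta\le\pi/2$ with $\mathbf e_z$. Here $\tan\zeta=g/(A\sin\theta)$, and $\theta=\pi/2-|\sigma|$ is the time to the nearest crossing.

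Precession does not change the angle between $O_\sigma\mathbf e_z$ and the axis, so this angle changes at most at the rate $|d\zeta/d\sigma|$. It equals $\zeta$ at $\sigma=0$, and $\zeta$ increases with $|\sigma|$. Hence it never exceeds $\zeta$. The angle between $O_\sigma\mathbf e_z$ and $\mathbf e_z$ is then at most $2\zeta$, and
\begin{equation}
\label{eq:d}
d\le2\sin\zeta,\qquad\int_0^{\pi/2}d\;d\theta\le2\mathcal I,\qquad\theta\,d\le\frac{2\rho\,\theta}{\sin\theta}\le\pi\rho .
\end{equation}

Let $s\le d$ be the sine of the angle between $\mathbf v$ and $\mathbf e_z$. The matrix $\mathbf v\mathbf v^{\rm T}-\mathbf e_z\mathbf e_z^{\rm T}$ has eigenvalues $\pm s$ and $0$. Thus $J_{\mathbf v}^2-J_z^2=s(J_{\mathbf a}^2-J_{\mathbf b}^2)$ for two unit vectors $\mathbf a$, $\mathbf b$. Both squares lie between $0$ and $j^2$, so
\[
\|V_\sigma-V\|\le(2|k|j^2+|\alpha|j)\,d .
\]
Equations~(\ref{eq:duhamel}) and (\ref{eq:d}) with $c=0$ now prove Eq.~(\ref{eq:norm}).

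We turn to Eq.~(\ref{eq:state}), for which $j\ge1$, $|\alpha|\le1$ and $V=J_z^2/2+\alpha J_z$. We may assume $N\rho\le1/5$. Otherwise $\mathcal I\ge(\pi/2)(1+25N^2)^{-1/2}$, and the right-hand side of Eq.~(\ref{eq:state}) exceeds $2$.

Call a unit vector $\Xi$ a \emph{cat along} $\mathbf a$ if $J_{\mathbf a}^2\Xi=j^2\Xi$. For a unit vector $\mathbf a'\perp\mathbf a$, the identity $\mathbf J^2=j(j+1)$ gives $\|J_{\mathbf a'}\Xi\|\le\sqrt j$. The vector $J_{\mathbf a}\Xi/j$ is again a cat along $\mathbf a$. Therefore $J_{\mathbf a}J_{\mathbf a'}\Xi$, $J_{\mathbf a'}J_{\mathbf a}\Xi$ and $J_{\mathbf a'}^2\Xi$ all have norm at most $j^{3/2}$. Decomposing any unit vector $\mathbf b$ along $\mathbf a$ and a suitable $\mathbf a'$, we get
\begin{equation}
\label{eq:catbound}
\big\|\big(J_{\mathbf b}^2-j^2(\mathbf a\cdot\mathbf b)^2\big)\Xi\big\|\le3\,|\mathbf a\times\mathbf b|\,j^{3/2}.
\end{equation}

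The cats along $\mathbf e_z$ are the normalized superpositions of $|0\rangle$ and $|N\rangle$. By Eq.~(\ref{eq:cat}), $F_0$ maps this set into itself. It therefore suffices to bound the error of one period for such a state $\Psi$. In Eq.~(\ref{eq:duhamel}) we take $\Phi=\Psi$, $DuD\Psi$ and $F_0\Psi$ at $\tau_0=0$, $\pi$ and $2\pi$, respectively.

In the first and the last quarter, $e^{-iV\sigma}\Phi$ is a cat along $\mathbf e_z$. With $c=j^2(v_z^2-1)/2$, Eq.~(\ref{eq:catbound}) bounds the integrand of Eq.~(\ref{eq:duhamel}) by
\begin{equation}
\label{eq:outer}
\tfrac32\,s\,j^{3/2}+jd\le\tfrac52\,j^{3/2}d .
\end{equation}

In the two middle quarters, $e^{-iV\sigma}\Phi=\Xi_\theta\equiv e^{\mp iV\theta}\Xi$. Here $\Xi=uD\Psi$ in the second quarter, and $\Xi=(Du^{\rm T})^{-1}F_0\Psi$ in the third. Since $\beta=\pi/2$, in both cases $\Xi$ is a cat along some $\mathbf a\perp\mathbf e_z$. As $V$ commutes with $J_z$, we have $\|J_z\Xi_\theta\|\le\sqrt j$ for all $\theta$. Write $\mathbf v=v_z\mathbf e_z+s\mathbf b$ with $\mathbf b\perp\mathbf e_z$, and put $\mathbf b'=\mathbf e_z\times\mathbf b$. Then
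\begin{equation}
\label{eq:split}
J_{\mathbf v}^2-J_z^2=-s^2J_z^2+v_zs\,(2J_{\mathbf b}J_z+iJ_{\mathbf b'})+s^2J_{\mathbf b}^2 .
\end{equation}
Acting on $\Xi_\theta$, the first two terms together have norm at most $4sj^{3/2}$.

For the last term, let $Q=[J_z,J_{\mathbf b}^2]=i(J_{\mathbf b}J_{\mathbf b'}+J_{\mathbf b'}J_{\mathbf b})$. The operator $-iQ$ is the difference of the squared spin components along $(\mathbf b\pm\mathbf b')/\sqrt2$, so $\|Q\|\le j^2$. Furthermore,
\[
[V,J_{\mathbf b}^2]=QJ_z+(J_{\mathbf b}^2-J_{\mathbf b'}^2)+\alpha Q .
\]
Hence $\|[V,J_{\mathbf b}^2]\,\Xi_{\theta'}\|\le j^{5/2}+2j^2\le3j^{5/2}$. Integrating over $\theta'$ from $0$ to $\theta$ at fixed $\mathbf b$, and using Eq.~(\ref{eq:catbound}) at $\theta'=0$, gives
\[
\big\|\big(J_{\mathbf b}^2-j^2(\mathbf a\cdot\mathbf b)^2\big)\Xi_\theta\big\|\le3j^{3/2}+3\theta j^{5/2}.
\]
By Eq.~(\ref{eq:d}), $3s\theta j\le3\pi\rho j<1$. With $c=s^2j^2(\mathbf a\cdot\mathbf b)^2/2$, the integrand of Eq.~(\ref{eq:duhamel}) is thus at most
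\begin{equation}
\label{eq:inner}
\tfrac12(4+3+1)\,s\,j^{3/2}+jd\le5\,j^{3/2}d .
\end{equation}
By Eqs.~(\ref{eq:d}), (\ref{eq:outer}) and (\ref{eq:inner}), the error of one period is at most $30j^{3/2}\mathcal I<11N^{3/2}\mathcal I$. Summing over $n$ periods proves Eq.~(\ref{eq:state}).

\section{\label{app:odd}Analytic calculations for odd $N$}

For half-integer spin, comparing eigenvalues shows that $W_a=e^{-i\pi/8}K_a$, where
\begin{equation}
K_a=\sqrt2\cos\frac{\pi J_a}{2}=\frac{R_a(\pi/2)+R_a(-\pi/2)}{\sqrt2},\qquad K_a^2=1 .
\end{equation}
Since $K_a$ is even in $J_a$, the rotation $R_z(\pi)$ commutes with every $K_a$. For the same reason, $R_z(\pm\pi/2)K_x=K_yR_z(\pm\pi/2)$ and $R_x(\pm\pi/2)K_z=K_yR_x(\pm\pi/2)$. It follows that
\begin{equation}
\label{eq:braid}
K_zK_xK_z=K_y=K_xK_zK_x,\qquad(K_zK_x)^3=1 .
\end{equation}
The last identity is a recurrence of the type known for the kicked top~\cite{Anand}.

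Let $\varphi=0$. At $\alpha=1/4$, Eq.~(\ref{eq:G}) gives $G\propto[1+R_z(\pi)]K_x$. With $R_z(2\pi)=-1$ we find $G^2\propto R_z(\pi)$. At $\alpha=1/2$ we have $G\propto R_z(\pi)K_zK_x$, so $G^6\propto1$. In both cases $|0\rangle$ is restored, which is the odd-$N$ part of the number filters.

Now let $\alpha=m/N$ and $N\ge3$. Choose $\varphi=2\pi p/N$, where $p$ is the integer closest to $N/4$. Then $\delta=\varphi-\pi/2=\pm\pi/2N$. The operator $R_z(2\pi\alpha-\varphi)W_z$ acts on $|0\rangle$ and $|N\rangle$ as a common phase. By Eq.~(\ref{eq:cat}), $R_x(\varphi)W_x$ equals $R_x(\delta)(1\pm i\Sigma)/\sqrt2$ up to a phase. Without the factor $R_x(\delta)$, two periods would therefore map $|0\rangle$ to $|N\rangle$. For any normalized superposition $\Xi$ of these two states, $\|J_x\Xi\|=\sqrt N/2$. So $R_x(\delta)$ adds an error of at most $|\delta|\sqrt N/2=\pi/(4\sqrt N)$ per period. Together with Eq.~(\ref{eq:norm}), this proves Eq.~(\ref{eq:oddexact}).

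For $N=3$ and $m=1$ we have $\varphi=2\pi/3=2\pi\alpha$. Equations~(\ref{eq:G}) and (\ref{eq:braid}) give $G^2=K_zR_x(\varphi)K_yR_x(\varphi)$ up to a phase. For one particle, the rotation $R_x(\varphi)R_y(\pm\pi/2)R_x(\varphi)$ has the transfer amplitude $(\mp1-i\sin\varphi)/\sqrt2$. For three particles this amplitude is cubed. Adding the two contributions from $K_y$,
\begin{equation}
|\langle3|G^2|0\rangle|=\tfrac12\big(3\sin\varphi-\sin^3\varphi\big)=\frac{9\sqrt3}{16},
\end{equation}
whose square is $243/256$.

\begin{thebibliography}{99}
\bibitem{Cheinet} P. Cheinet \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 090404 (2008).
\bibitem{Eckardt} A. Eckardt, T. Jinasundera, C. Weiss, and M. Holthaus, Phys. Rev. Lett. \textbf{95}, 200401 (2005).
\bibitem{Teichmann} N. Teichmann, M. Esmann, and C. Weiss, Phys. Rev. A \textbf{79}, 063620 (2009).
\bibitem{Chen} Y.-A. Chen, S. Nascimb\`ene, M. Aidelsburger, M. Atala, S. Trotzky, and I. Bloch, Phys. Rev. Lett. \textbf{107}, 210405 (2011).
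\bibitem{ETW} M. Esmann, N. Teichmann, and C. Weiss, Phys. Rev. A \textbf{83}, 063634 (2011); arXiv:1101.5272.
\bibitem{EPW} M. Esmann, J. D. Pritchard, and C. Weiss, arXiv:1109.2735.
\bibitem{Ahmadi} B. Ahmadi, L. Du, and S. Barzanjeh, arXiv:2612.09319.
\bibitem{Watanabe} G. Watanabe, arXiv:0901.3850; G. Watanabe and H. M\"akel\"a, arXiv:1203.2792.
\bibitem{Vanhaele} G. Vanhaele and P. Schlagheck, arXiv:2008.12156.
\bibitem{DengisVortex} S. Dengis, N. Dupont, P. Schlagheck, and N. Goldman, arXiv:2606.29509.
\bibitem{DengisCD} S. Dengis, S. Wimberger, and P. Schlagheck, arXiv:2406.17545.
\bibitem{Kayanuma} Y. Kayanuma, Phys. Rev. A \textbf{50}, 843 (1994).
\bibitem{SAN} S. N. Shevchenko, S. Ashhab, and F. Nori, Phys. Rep. \textbf{492}, 1 (2010).
\bibitem{Yurke} B. Yurke and D. Stoler, Phys. Rev. Lett. \textbf{57}, 13 (1986).
\bibitem{Agarwal} G. S. Agarwal, R. R. Puri, and R. P. Singh, Phys. Rev. A \textbf{56}, 2249 (1997).
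\bibitem{Molmer} K. M{\o}lmer and A. S{\o}rensen, Phys. Rev. Lett. \textbf{82}, 1835 (1999).
\bibitem{Bollinger} J. J. Bollinger, W. M. Itano, D. J. Wineland, and D. J. Heinzen, Phys. Rev. A \textbf{54}, R4649 (1996).
\bibitem{Leibfried} D. Leibfried \emph{et al.}, Science \textbf{304}, 1476 (2004).
\bibitem{Strzys} M. P. Strzys, E. M. Graefe, and H. J. Korsch, arXiv:quant-ph/0703148.
\bibitem{Anand} A. Anand, J. Davis, and S. Ghose, Phys. Rev. Research \textbf{6}, 023120 (2024).
\bibitem{Zou} Z. Zou, J. Gong, and W. Chen, arXiv:2502.01462.
\bibitem{Milburn} G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A \textbf{55}, 4318 (1997).
\bibitem{Grossmann} F. Grossmann, T. Dittrich, P. Jung, and P. H\"anggi, Phys. Rev. Lett. \textbf{67}, 516 (1991).
\bibitem{Zener} C. Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).
\bibitem{Kulpa} W. Kulpa, Amer. Math. Monthly \textbf{104}, 545 (1997).
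\end{thebibliography}

\end{document}
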